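# The complexity of Ramsey arrowing for graphs with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed graphs $F$ and $H$, the $(F,H)$-Arrowing problem asks whether every red/blue edge-colouring of an input graph contains a red $F$ or a blue $H$. We prove that it is coNP-complete whenever both graphs contain a cycle. The same holds when $H$ contains a cycle and $F$ is a forest other than a matching, apart from one explicit family. No connectivity is assumed. In particular, we classify all pairs in which $H$ is 2-connected.

## 1. Previous work and new results

Graphs are finite and simple, and copies need not be induced. We assume that $F$ and $H$ have no isolated vertices, which does not affect the complexity. A colouring is *good* if it has no red $F$ and no blue $H$. Good colourings are certificates, so $(F,H)$-Arrowing is in coNP.

The following results were known.

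* Burr [3] proved coNP-completeness when each of $F,H$ is 3-connected or a triangle. He also showed that the problem is in P when $F$ is a matching or both graphs are stars.
* Hassan, Hemaspaandra and Radziszowski [9] classified pairs of paths, extending a result of Rutenburg [14].
* Hassan [7] proved that, for 2-connected $H$, $(P_3,H)$-Arrowing is coNP-complete unless $H=K_3$, when it is in P. He extended this to stars versus 2-connected graphs, and to $P_3$ versus a clique with a pendant edge. He conjectured that hardness for $(P_3,H)$ implies hardness for $(F,H)$ for all nontrivial $F$.
* More recently, Hassan [8] found gadgets for small pairs by computer, mainly with $F=P_3$, and extended them to further pairs. That paper describes the general classification as wide open.

For patterns forbidden under homomorphisms, there are dichotomies for monochromatic cliques and odd cycles [2] and for edge-coloured cliques [1].

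**Theorem 1.** *Suppose that $H$ contains a cycle and $F$ is not a matching. Then $(F,H)$-Arrowing is coNP-complete, except possibly when*

> (E) *every component of $F$ is $K_2$ or $P_3$, and the cycles of $H$ are pairwise vertex-disjoint triangles.*

**Theorem 2.** *Let $H$ be 2-connected and let $F$ be arbitrary. Then $(F,H)$-Arrowing is in P if $F$ is a matching, or if $H=K_3$ and every component of $F$ is $K_2$ or $P_3$. In all other cases it is coNP-complete.*

The main theorem of [7] is the case $F=P_3$ of Theorem 2. Theorem 1 also has the following consequences.

* $(H,H)$-Arrowing is coNP-complete for every graph $H$ containing a cycle.
* If $H$ has a cycle of length at least four, the problem is coNP-complete for every $F$ that is not a matching.
* Hassan's conjecture holds for every $H$ containing a cycle and every connected $F$ with at least two edges.

We do not classify pairs of forests, or the pairs in (E) with $H\ne K_3$.

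**Method.** Gluing gadgets can create unwanted copies of $F$ and $H$. We avoid having to locate them: our yes-instances have colourings that avoid certain subgraphs of $F$ and $H$ that cannot arise from gluing, while our no-instances force the whole of $F$ or $H$. Section 3 treats two graphs with cycles, using the girth Ramsey theorem. Section 4 treats forests $F$, using the PCP theorem. All reductions are deterministic, since random choices are used only to find objects of constant size.

## 2. Gluing graphs

Throughout, $n=\max\{v(F),v(H)\}$.

A union $G_1\cup G_2$ is a *sum* if $G_1\cap G_2$ is empty, $K_1$ or $K_2$. Coloured graphs must agree on the common edge. A class of graphs, or of coloured graphs, is *closed* if it is closed under isomorphism, subgraphs and sums.

A family of graphs is *tree-like* if it can be listed so that each member meets the union of its predecessors in the empty graph, $K_1$ or $K_2$. Join each member after the first to a predecessor containing this intersection. This gives a *structure tree*. Deleting an edge $XX'$ of that tree splits the family into two parts whose unions meet exactly in $X\cap X'$.

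It follows that any member can be listed first. Hence the closed class generated by some graphs consists of the subgraphs of unions of tree-like families of their copies.

## 3. Both graphs contain a cycle

### 3.1 Prime graphs

Let $\mathcal U$ be the closed class generated by $F$ and $H$. Call a member of $\mathcal U$ *prime* if each copy of it in a sum of two members of $\mathcal U$ lies in one summand. Every prime is a subgraph of $F$ or of $H$, and primes with at least three vertices are 2-connected.

A non-prime member of $\mathcal U$ lies in a sum of two members with fewer vertices: restrict a witnessing sum to its vertex set. So the primes generate $\mathcal U$. Since $\mathcal U$ contains a cycle, 2-connected primes exist, and they also generate $\mathcal U$.

Let $P$ be a prime with the most edges. Exchanging the colours if necessary, assume $P\subseteq H$. Fix a tree-like list $J_1,\dots,J_t$ of 2-connected primes whose union $J$ contains both $F$ and $H$. Every copy of $P$ in $J$ is one of the $J_i$.

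A *selector* is an edge set with at most one edge in each $J_i$ and exactly one edge in each copy of $P$ in $J$.

**Lemma 3.**

(a) *There are three disjoint selectors $E_1,E_2,E_3$.*

(b) *There is an independent set $W$ with exactly one vertex in each $J_i$. There is a selector $E'$ whose edges avoid $W$, and a selector $E''$ whose edges meet $W$.*

*Proof.* Process $J_1,\dots,J_t$ in order. Each has at most one old edge. For (a), greedily give the edges of each $J_i$ distinct numbers from $\{1,\dots,e(P)\}$, and take the first three classes.

For (b), the old vertices of $J_i$ lie in one earlier member, so at most one of them is in $W$. If none is, add a new vertex to $W$. If $J_i$ has no edge of $E''$, add a new edge at its $W$-vertex, which has degree at least two.

If $J_i$ has no edge of $E'$, add a new edge avoiding $W$, if possible. Since $J_i-W$ is connected, this can fail only for a triangle whose old edge avoids $W$. That is harmless if $P\ne K_3$. If $P=K_3$, all $J_i$ are triangles and, inductively, every edge avoiding $W$ belongs to $E'$, so there is no failure. ∎

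### 3.2 A densest subgraph of $F$

We use a strictly 2-balanced subgraph, a standard tool in random Ramsey theory [13]. Put
$$m=\max_{X\subseteq F,\ v(X)\ge3}\frac{e(X)-1}{v(X)-2}>1,\qquad \rho(X)=m(v(X)-2)-e(X)+1 .$$
Then $\rho(X)\ge0$ for all $X\subseteq F$ with at least two vertices, and
$$\rho(X\cup X')+\rho(X\cap X')=\rho(X)+\rho(X').$$
Let $A\subseteq F$ be minimal subject to $v(A)\ge3$ and $\rho(A)=0$.

Since $\rho(A-v)=d_A(v)-m$, the minimum degree of $A$ is at least $m$. Also, $A$ is 2-connected. Otherwise it would be the union of two graphs, each with at least two vertices, sharing exactly one vertex. This would give $\rho(A)\ge m-1>0$.

Call a coloured graph *sparse* if the following holds. Whenever $C$ is a clique of at most two vertices, regardless of colour, and $I$ is a vertex set disjoint from $C$, at most $m|I|$ red edges inside $I\cup C$ meet $I$. Every coloured subgraph of $F$ is sparse, by the definition of $m$. So is every graph with at most one red edge.

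**Lemma 4.**

(a) *Sparse graphs form a closed class. A red copy of $A$ in a sum of two sparse graphs lies in one summand.*

(b) *If an edge set of $F$ contains at least two edges of each copy of $A$ in $F$, it can be split into two sets that both meet every such copy.*

(c) *$V(F)$ has a bipartition such that every copy of $A$ in $F$ has at least two crossing edges.*

*Proof.* (a) Subgraphs of sparse graphs are sparse. In a sum $G_1\cup G_2$, we may assume that $C$ lies in $G_1$. Apply sparseness of $G_1$ to $C$ and $I\cap V(G_1)$. Apply sparseness of $G_2$ to the common clique and $I\setminus V(G_1)$. Adding the two bounds shows that the sum is sparse.

Suppose a red $A$ lies in neither summand, and put $I=V(A)\setminus V(G_1)$. By 2-connectivity, $A-I$ has at least three vertices. At most $m|I|$ edges of $A$ meet $I$, so $\rho(A-I)\le0$. This contradicts minimality.

(b) Let $U\subseteq F$ be the union of a tree-like list of copies of $A$, with $\rho(U)=0$. Let $A'\subseteq F$ be another copy sharing an edge with $U$. The numbers $\rho(U\cup A')$ and $\rho(U\cap A')$ are nonnegative and sum to zero, so both vanish. By minimality, $U\cap A'$ is $K_2$ or $A'$. Part (a), with all edges red, excludes the latter.

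Thus $A'$ can be appended to the list. When no further copy shares an edge with $U$, start a new list. In this way all copies are ordered so that each shares at most one edge with its predecessors. The required splitting can now be chosen greedily.

(c) Every nonempty subgraph of $F$ has average degree less than $2m$. Order the vertices so that each has fewer than $2m$ earlier neighbours, and put each on a side containing fewer than $m$ of them. Neither side contains $A$, whose minimum degree is at least $m$. By 2-connectivity, each copy of $A$ has at least two crossing edges. ∎

### 3.3 Schemes

A *scheme* is a graph whose vertices have integer *levels* and whose edges have *labels*. A label has either type $s$, meaning that all its edges lie within level $s$, or type $\{s,t\}$ with $|s-t|=1$, meaning that all its edges join these two levels. An *assignment* gives each label a colour, and thereby colours the scheme.

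Let $\mathcal S$ be a closed class of coloured graphs. A scheme with *terminal labels* $x_1,\dots,x_k$ *represents* a relation $\Phi\subseteq\{\text{red},\text{blue}\}^k$ if:

* **(R1)** every assignment giving a good colouring has $(x_1,\dots,x_k)\in\Phi$;
* **(R2)** every tuple in $\Phi$ extends to an assignment giving a colouring in $\mathcal S$.

A disjoint union of schemes, possibly with common terminal labels, represents the conjunction of their relations.

**Proposition 5.** *There is a closed class $\mathcal S$ with the following properties.*

1. *There are connected graphs $F_0\subseteq F$ and $H_0\subseteq H$ such that no member of $\mathcal S$ has a red $F_0$ or a blue $H_0$.*
2. *Binary equality and one of the ternary relations "not all equal" and "exactly one red" are represented by schemes in which $x_i$ has type $2ni$.*

*Proof.* For the second property, it suffices to represent the ternary relation on one level, and equality between labels of types $s$ and $t$ when $|s-t|=1$. Chains of equalities then move the terminals to the required levels.

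**Case 1: $P\subseteq F$.** Let $\mathcal S$ consist of the coloured members of $\mathcal U$ with no monochromatic $P$. It is closed because $P$ is prime.

Put $J$ on one level. Label $E_1$ by $x_1$, label $E_2$ by $x_2$, and label all other edges by $x_3$. Every copy of $P$ carries all three labels, while a monochromatic $J$ is not good. This represents "not all equal".

Next, put $W$ on level $t$ and the rest of $J$ on level $s$. Label the crossing edges $y$ and the other edges $x$. Every copy of $P$ carries both labels, so this represents $x\ne y$. Exchanging the levels gives $x'\ne y$ for a label $x'$ of type $t$. Together these represent $x=x'$.

**Case 2: $P\not\subseteq F$.** Let $\mathcal S$ consist of the sparse coloured members of $\mathcal U$ with no red $A$ and no blue $P$. It is closed by Lemma 4(a) and primality. We use four kinds of pieces. The arguments $y,y'$ have type $\{s,t\}$, and all other arguments have type $s$.

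* $\mathrm{NAND}(x,x')$ is $F$ on level $s$, labelled by $x,x'$ so that every copy of $A$ carries both labels.
* $\mathrm{NAND}(y,y')$ is $F$ on levels $s,t$, partitioned as in Lemma 4(c). Crossing edges are labelled $y,y'$ so that every copy of $A$ carries both. Edges within the two levels are labelled $r_s$ and $r_t$.
* $\mathrm{OR}(x_1,x_2,x_3)$ is $J$ on level $s$, with $E_i$ labelled $x_i$ and all other edges labelled $b_s$.
* $\mathrm{OR}(x,y)$ is $J$ with $W$ on level $t$ and the rest on level $s$. The set $E'$ is labelled $x$, and $E''$ is labelled $y$. The other edges are labelled $b_s$ if they lie within level $s$, and $b_{\{s,t\}}$ otherwise.

The NAND labellings exist by Lemma 4(b). For all levels in use, include
$$\mathrm{NAND}(b_s,b_s),\qquad \mathrm{OR}(r_s,b_s,b_s),\qquad \mathrm{NAND}(b_{\{s,t\}},b_{\{s,t\}}).$$
In a good colouring these successively force $b_s$ to be blue, $r_s$ to be red, and $b_{\{s,t\}}$ to be blue.

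Given these values, a good colouring has at most one red argument in each NAND piece and at least one in each OR piece. Conversely, a NAND piece with at most one red argument lies in $\mathcal S$, since $P\not\subseteq F$. An OR piece with exactly one red argument also lies in $\mathcal S$, because its red edges form a selector and so each $J_i$ lies in $\mathcal S$.

Thus $\mathrm{OR}(x_1,x_2,x_3)$ and the three pieces $\mathrm{NAND}(x_i,x_j)$, $i<j$, represent "exactly one red".

For $x$ of type $s$ and $x'$ of type $t$, take
$$\mathrm{NAND}(x,\bar x),\quad \mathrm{OR}(\bar x,y),\quad \mathrm{NAND}(y,\bar y),\quad \mathrm{OR}(x',\bar y),$$
where $\bar x,y,\bar y$ are new labels. If $x$ is red, these force $x'$ to be red. If $x=x'$, we obtain a colouring in $\mathcal S$ by giving $y$ that colour and $\bar x,\bar y$ the other colour. Adding the same construction in the opposite direction represents equality. ∎

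### 3.4 From schemes to graphs

Call a family of graphs *thin* if any two members meet in the empty graph, $K_1$ or $K_2$, and every subfamily with at most $n^2$ members is contained in a tree-like subfamily.

**Girth Ramsey theorem** (Reiher and Rödl [11, Theorem 1.7]; for the ordered form see [12, Theorem 3.1]). *For every graph $Y$ and every $r$, there is a finite thin family of copies of $Y$ that is $r$-Ramsey: every $r$-colouring of the edges of its union makes some member monochromatic. If $V(Y)$ is linearly ordered, the family and an order on the vertices of its union can be chosen so that all members are order-isomorphic to $Y$.*

Let $\mathcal S_n$ consist of the coloured graphs all of whose subgraphs on at most $n$ vertices lie in $\mathcal S$. This class is closed, and its members have no red $F_0$ and no blue $H_0$.

Given a thin family $\mathcal Y$, extend each $Y\in\mathcal Y$ to a graph $X_Y\supseteq Y$ whose additional vertices are private to it. Call $\bigcup X_Y$ an *amalgam*. Distinct members satisfy $X_Y\cap X_{Y'}=Y\cap Y'$, even if $X_Y$ has additional edges inside $V(Y)$.

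**Lemma 6.** *If the graphs $X_Y$ have compatible colourings in $\mathcal S_n$, then the amalgam lies in $\mathcal S_n$.*

*Proof.* A subgraph on at most $n$ vertices is covered by at most $n^2$ graphs $X_Y$. Enlarge the corresponding subfamily of $\mathcal Y$ to a tree-like one. Its extensions are also tree-like, so their union lies in $\mathcal S_n$. ∎

**Step 1: constraint gadgets.** Let $X$ be one of the two schemes in Proposition 5. We process its non-terminal labels one at a time, as in the partite construction [10].

Let $Y$ be the graph formed by the edges of the current scheme with the current label. Take a thin 2-Ramsey family of copies of $Y$. Extend each member to a copy of the current scheme, and let the amalgam be the next scheme.

To keep the levels consistent for a label of type $\{s,t\}$, use the ordered theorem with level $s$ placed first. Before extending, split each vertex $v$ into $v_s,v_t$ and replace each edge $uv$, $u<v$, by $u_sv_t$. The copies of $Y$ become level-preserving copies, and the family remains thin and 2-Ramsey.

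Let $X^*$ be the final scheme. Its $i$-th *terminal graph* is formed by the edges labelled $x_i$. The levels show that different terminal graphs are at distance at least $2n$.

Working backwards through the construction, every colouring of $X^*$ contains a label-preserving copy of $X$ in which each non-terminal label is monochromatic. Together with (R1), (R2) and Lemma 6, this gives:

* **(G1)** If the terminal graphs are monochromatic in a good colouring of $X^*$, their colours satisfy the relation.
* **(G2)** Every tuple in the relation is realised by a colouring of $X^*$ in $\mathcal S_n$ with monochromatic terminal graphs.

**Step 2: the variable gadget.** Now let $Y$ be the disjoint union of three copies of each of the five terminal graphs. Call these copies *slots*. Let $Y'$ be the union of a thin 2-Ramsey family $\mathcal Y$ of copies of $Y$, and put $\delta=1/(2|\mathcal Y|)$. For a large constant $r$, let $Z$ be the union of a thin $r$-Ramsey family $\mathcal Z$ of copies of $Y'$.

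Choose a minimal $r$-Ramsey subfamily $\mathcal Z_0\subseteq\mathcal Z$, with edge set $E_0$. Every $e\in E_0$ lies in at least $r$ members of $\mathcal Z_0$. Otherwise, colour $E_0$ so that no member avoiding $e$ is monochromatic, and then recolour $e$. Each member through $e$ forbids at most one colour, so we would obtain a colouring with no monochromatic member.

Each member of $\mathcal Z_0$ carries a copy of the family $\mathcal Y$. List the resulting copies of $Y$ as $Y^1,\dots,Y^N$. Then
$$|E_0|\le e(Y')N/r. \tag{1}$$
For each red/blue colouring $\chi$ of $E_0$, fix a colour $c(\chi)$ and a set $S(\chi)\subseteq[N]$ of at least $\delta N$ indices $j$ for which $Y^j$ is monochromatic in that colour.

We claim that, for large $r$, there are permutations $\pi_1,\pi_2,\pi_3$ of $[N]$ such that
$$\text{for all }\chi_1,\chi_2,\chi_3\text{ there is }j\text{ with }\pi_i(j)\in S(\chi_i)\text{ for }i=1,2,3. \tag{2}$$
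The argument resembles the sparse incomparability lemma [5]. Let $\pi_1$ be the identity, and choose $\pi_2,\pi_3$ independently and uniformly. For fixed colourings, expose their values at $\lfloor\delta N/2\rfloor$ elements of $S(\chi_1)$. Each element succeeds with conditional probability at least $\delta^2/4$. So (2) fails with probability at most
$$2^{3|E_0|}\exp\!\big(-\lfloor\delta N/2\rfloor\,\delta^2/4\big).$$
By (1), this is less than one for large $r$, since $\delta$ and $Y'$ do not depend on $r$.

**Step 3: the reduction.** Satisfiability for either ternary relation in Proposition 5 is NP-complete [15]. Give each occurrence its own variable, and link the occurrences of each original variable by a chain of equalities. Then each variable lies in at most three constraints, and the variables within a constraint are distinct.

Construct $G$ as follows. Take a copy $Z_v$ of $Z$ for every variable $v$. Allocate distinct slots of the appropriate kinds to the occurrences of $v$. For each constraint $(v_1,\dots,v_k)$ and each $j\in[N]$, add a copy of its gadget $X^*$. Identify the $i$-th terminal graph with the allocated slot of $Y^{\pi_i(j)}$ in $Z_{v_i}$. All gadgets have constant size, so this takes polynomial time.

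Suppose $G$ has a good colouring. Assign to $v$ the colour $c(\chi_v)$, where $\chi_v$ is the colouring of $E_0$ in $Z_v$. By (2) and (G1), every constraint is satisfied.

Conversely, take a satisfying assignment. Colour all of $Z_v$ with the value of $v$, and colour the constraint gadgets by (G2). Let $G_v$ consist of $Z_v$ and its attached gadgets, with the vertices of all other $Z_u$ removed.

In $G_v$, each copy of $Y$ is extended to a disjoint union of subgraphs of gadgets coloured as in (G2). Unused slots are such subgraphs too, because each terminal can take either colour. Applying Lemma 6 first to $\mathcal Y$ and then to $\mathcal Z$ gives $G_v\in\mathcal S_n$.

Different $Z_v$ are at distance at least $2n$. Hence a connected subgraph on at most $n$ vertices lies in some $G_v$ or in one constraint gadget. So there is no red $F_0$ and no blue $H_0$, and the colouring is good. This proves Theorem 1 when $F$ contains a cycle. ∎

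## 4. The graph $F$ is a forest

Let $T$ be a component of $F$ with the most edges, so $e(T)\ge2$. Let $B$ be a block of $H$ with the most edges, so $B$ is 2-connected. Let $D$ be the union of the blocks of $H$ isomorphic to $B$.

Call the components of $D$ *clusters*, and let $K$ be a cluster with the most edges. Since (E) fails, $(T,K)\ne(P_3,K_3)$.

### 4.1 Hardness with planted edges

A *planted graph* has a distinguished forest of *planted edges*, none of which lies on a cycle of length at most $n$. A *fault* of a colouring is a red copy of $T$, a blue copy of $K$, or a blue planted edge.

**Proposition 7.** *There are constants $\Delta$ and $\gamma>0$ such that it is NP-hard to distinguish between the following cases for a planted graph $G$ of maximum degree at most $\Delta$:*

* *$G$ has a faultless colouring;*
* *every colouring of $G$ has at least $\gamma\,v(G)$ faults.*

*Proof.* To *seal* a vertex, attach a planted copy of $T$ minus a leaf, identifying the vertex with that leaf's neighbour. In a faultless colouring, all other edges at a sealed vertex are blue.

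**Wires.** Choose an end block of $K$ and let $v$ be its cut vertex. If $K=B$, take any vertex $v$. Choose two neighbours $u,u'$ of $v$ in that block. A *wire* is a copy of $K$ with all vertices except $u,v,u'$ sealed. Its *ends* are $u$ and $u'$.

In a faultless colouring, a wire has a red edge at one or both ends. We say that it *loads* these ends. Colouring just $vu$ or just $vu'$ red, besides the planted edges, is faultless and loads exactly one end.

**Nodes.** A *node* is a planted graph with three terminals, not necessarily at distinct vertices. It *accepts* a set of terminals if it has a faultless colouring after a new red pendant edge is added for each terminal in that set. Subsets of accepted sets are accepted. We need two kinds of node:

* A *fork* has terminals $a,b,c$. It accepts $\{a\}$ and $\{b,c\}$, but neither $\{a,b\}$ nor $\{a,c\}$.
* A *clause node* accepts exactly the proper subsets of its terminals.

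The constructions for stars below adapt gadgets from [7]. When describing a colouring, we list only its non-planted red edges.

**Forks when $T$ is not a star.** Choose two leaves with distinct neighbours $w,w'$, where $d_T(w)\ge d_T(w')$. Delete the leaves and plant the remaining tree. Place $a$ at $w'$, and both $b,c$ at $w$.

Loading $\{a,b\}$ or $\{a,c\}$ creates $T$, while loading $\{a\}$ gives too few edges. Loading $\{b,c\}$ gives a tree of the same order as $T$ with a larger sum of squared degrees, so it does not create $T$.

**Forks when $T=K_{1,s}$.** Give a vertex *capacity* $j$ by attaching $s-1-j$ planted pendant edges. It can then have at most $j$ further red edges.

1. *$K$ is not complete multipartite.* There are an edge $bc$ and a third vertex $v$ adjacent to neither end. Let $a$ be a neighbour of $v$. Give $a,b,c,v$ capacity one and seal the rest. Colouring $bc$ red accepts $\{a\}$, and colouring $av$ red accepts $\{b,c\}$. If $a$ and one of $b,c$ are loaded, all of $K$ must be blue.

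2. *$K=K_3$, so $s\ge3$.* Take triangles $avb$ and $avc$. Give $v$ capacity two and $a,b,c$ capacity one. Colouring $av$ red accepts $\{b,c\}$. Loading $a$ forces $vb$ and $vc$ to be red, which is possible exactly when $b,c$ are unloaded.

3. *$K$ is complete multipartite and $K\ne K_3$.* Since its minimum degree is at least two, $K$ is 3-connected, $K_{2,t}$ or $K_{1,1,t}$, with $t\ge2$. Let $v$ have minimum degree, and glue two copies of $K$ along an edge $av$. Choose a neighbour $b\ne a$ of $v$ in the first copy, and an edge $cw$ disjoint from $av$ in the second. Give $a,v,b,c,w$ capacity one and seal the rest.

   Loading $a$ forces $vb$, and then $cw$, to be red. So $b,c$ must be unloaded. To accept $\{a\}$, colour these two edges red. To accept $\{b,c\}$, colour $av$ red.

   In either colouring, a blue $K$ would have $\{a,v\}$ as a vertex cut. This is impossible if $K$ is 3-connected. Otherwise $v$ has degree two in $K$, and in the first colouring the two sides of the blue graph are joined only at $a$. In the second colouring the cut would consist of nonadjacent vertices. The graph $K_{1,1,t}$ has no such cut. In $K_{2,t}$ the vertices of such a cut have a common neighbour, whereas $a,v$ have none.

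**Clause nodes.**

1. *$T$ has at least three leaves.* Delete three leaves, plant the rest, and use their neighbours as terminals.

2. *$T$ is a path with $k\ge3$ edges.* Take a path $v_2v_1v_3$ in $K$ and seal the other vertices. Attach planted paths with $k-3$ edges to $v_2$ and $v_3$. The terminals are $v_1$ and the far ends of these paths. If all are loaded, any red edge among $v_1,v_2,v_3$ creates $T$. Otherwise one of $v_1v_2,v_1v_3$ can be red.

3. *$T=P_3$ and $K$ has a vertex $v$ of degree at least three.* Use three neighbours of $v$ as terminals, and seal all other vertices except $v$. If all terminals are loaded, $K$ must be blue. Otherwise colour the edge from $v$ to an unloaded terminal red.

4. *$T=P_3$ and $K=C_\ell$ with $\ell\ge4$.* Glue two cycles $avp_iq_i\cdots a$ of length $\ell$ along $av$. They are the only copies of $K$. Use $a,q_1,q_2$ as terminals, and seal all other vertices except $v,p_1,p_2$. Loading all terminals forces the red path $p_1vp_2$. If $a$ is unloaded, colour $av$ red. If $q_i$ is unloaded, colour $p_iq_i$ and $vp_{3-i}$ red.

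**The network.** We use the following form of the PCP theorem [6, Section 2.1]. For some $\eta>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least an $\eta$ fraction of the clauses. This holds even if each clause has three distinct variables and each variable occurs five times.

Take a clause node for each clause. For each variable take a *central wire*, with one end for each of its two literals. From each end grow a bounded tree of forks, connected by wires whose ends are identified with terminals. Each fork has terminal $a$ facing the central wire, and unused terminals are left free. The outgoing wires end at the clause terminals representing the occurrences of the literal. Precede each clause terminal by an unbranched chain of $n$ forks.

The resulting graph $G$ has bounded degree and size linear in the number of clauses. Every cycle of length at most $n$ lies in one node or wire. Planted edges are bridges of their nodes or wires, and those of a wire avoid its ends. So $G$ is a planted graph.

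Given a satisfying assignment, let each central wire load the end of the false literal. Let the wires on that side load their outer ends, and those on the other side their inner ends. Every node accepts its loaded set, so we can colour each node faultlessly. There is no red $T$.

Every copy of $B$ lies in one node or wire. A blue copy in a wire avoids both ends, because the chosen end block contains a red edge. Blue copies of $B$ in different nodes or wires are therefore vertex-disjoint. A blue $K$ would thus lie in one node or wire, so the colouring is faultless.

Conversely, consider any colouring. If the union of a variable's wires and forks is faultless, choose a loaded end of its central wire and make that literal false. By the fork property, all clause terminals of that literal are loaded. Assign the remaining variables arbitrarily.

Each violated clause now yields a fault that either lies in the gadget of one of its variables or uses an edge of its clause node. Any fault is counted for only boundedly many clauses. This gives the required $\gamma$. ∎

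### 4.2 A matching along which copies can be glued

The next lemma will let us force planted edges to be red without creating blue copies of $B$.

**Lemma 8.** *There are a 2-connected graph $Q\subseteq B$ and a matching $M$ in $D$ with the following property. Take a tree-like family of copies of $D$ in which every shared edge corresponds to an edge of $M$ in each member containing it. After all copies of the edges of $M$ are deleted, the union contains no copy of $Q$.*

*Proof.* For a 2-connected $Q\subseteq D$, a *$Q$-gluing* is a tree-like family of copies of $D$ in which each shared edge lies in a copy of $Q$ within every member containing it. Its *remainder* is its union with the shared edges deleted. Call $Q$ *rigid* if, for every $Q$-gluing, each copy of $Q$ in the remainder lies in one member.

Suppose a 2-connected subgraph $X$ of a remainder lies in no single member. Consider the smallest subtree of the structure tree containing all members with an edge of $X$. It has at least two leaves. By 2-connectivity, each leaf $D'$ satisfies:

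> (∗) The edges of $X$ in $D'$ meet the other edges of $X$ at exactly two vertices $a,b$, and $ab$ is a shared edge of $D'$.

A shortest cycle of $D$, of length $g$, is rigid. Otherwise a copy would have at least $g-1$ edges in each of two leaves, and $2g-2>g$. Let $Q$ be a rigid graph with the most edges. Being 2-connected, it is a subgraph of $B$.

A *ring* is a cyclic sequence of distinct copies $Q_1,\dots,Q_\ell$ of $Q$ in $D$, where $\ell\ge2$, together with distinct vertices $v_i\in Q_i\cap Q_{i+1}$. Suppose a ring exists, and choose a shortest one. If $\ell=2$, choose it so that $v_1v_2$ is an edge of $Q_1\cup Q_2$, if possible.

The union $Q'$ of the ring is 2-connected and has more edges than $Q$, so it is not rigid. Take a $Q'$-gluing and a copy of $Q'$ witnessing this. The gluing is also a $Q$-gluing, so each $Q_i$ in this copy lies in one member.

Some leaf $D'$ as in (∗) contains at most $\ell/2$ of the $Q_i$. A maximal run of consecutive $Q_i$ in $D'$ begins and ends at $a$ and $b$. Add a copy of $Q$ in $D'$ through the edge $ab$. It differs from all the $Q_i$, since $ab$ is not in the remainder. We obtain a ring in $D'$ of length at most $\ell/2+1$.

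Hence $\ell=2$, and the new ring contains the edge joining its two distinguished vertices. By our choice, $v_1v_2$ is then an edge of $Q'$. But $\{v_1,v_2\}=\{a,b\}$, and $ab$ is not in the remainder, a contradiction.

So there is no ring, and the copies of $Q$ in $D$ can be listed so that each meets the union of its predecessors in at most one vertex. From each copy choose an edge avoiding its predecessors. These edges form a matching $M$ that meets every copy. A family as in the statement is a $Q$-gluing, so rigidity finishes the proof. ∎

### 4.3 Removing the planting

We need a standard probabilistic construction.

**Lemma 9.** *For every $L$ and $\varepsilon>0$, there are arbitrarily large $N$ and disjoint families $\mathcal E_1,\dots,\mathcal E_L$ of $n$-tuples with distinct entries in $[N]$ such that:*

(a) *the incidence graph between any set of at most $n^2$ tuples and their entries is a forest;*

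(b) *if $S_1,\dots,S_n\subseteq[N]$ have size at least $\varepsilon N$, each $\mathcal E_l$ has more than $n^2N$ tuples in $S_1\times\dots\times S_n$.*

*Proof.* Independently assign each possible tuple to at most one family, each family having probability $cN^{1-n}$. For large $N$, each count in (b) has expectation at least $c(\varepsilon/2)^nN$. For a large constant $c$, Chernoff's inequality and a union bound over at most $L2^{nN}$ choices show that, with high probability, all counts exceed $2n^2N$. The expected number of incidence cycles with at most $n^2$ tuples is $O(1)$. Delete one tuple from each such cycle. ∎

Let $G$ be an instance from Proposition 7. Form a planted graph $G'$ by adding the following, all disjointly:

* a planted copy of the union of the components of $F$ not isomorphic to $T$;
* for each copy $K^*$ of $K$ in $G$, a private copy of every cluster not isomorphic to $K$, with all its vertices sealed.

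A faultless colouring of $G$ extends to $G'$, by the maximality of $T$ and $K$.

**Tests.** A *test* is a partition of $V(H)$ into connected induced subgraphs, called *parts*, together with an embedding of each part into $G'$. Different parts may have the same image. Add to $G'$ one private isolated vertex per test, and map all singleton parts of that test to it. We use two kinds of test.

* For every planted edge $e$ of $G'$, an *edge test* has the edges of $M$ as its non-singleton parts. All are mapped to $e$.
* For every copy $K^*$ of $K$ in $G$, a *cluster test* has the clusters as its non-singleton parts. Those isomorphic to $K$ are mapped to $K^*$, and the others to their private copies.

Let $G^+$ arise from $G'$ by making the image of each test a clique. Each vertex lies in the images of boundedly many tests, so $G^+$ has bounded degree. We can therefore greedily assign to each test a number in $[L]$, for a constant $L$, so that tests whose images are within distance $n$ in $G^+$ get different numbers.

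For some constant $C$, the graph $G$ has at most $C\,v(G)$ planted edges and copies of $K$ in total. Fix
$$\varepsilon=\min\{1/(4n^2),\ \gamma/(2C)\},$$
and apply Lemma 9 with $N\ge4n$. These choices depend only on $F$ and $H$.

**The graph $\widehat G$.** Take $N$ disjoint copies of $G'$, called *layers*. For each test, with number $l$, and each $(i_1,\dots,i_n)\in\mathcal E_l$, place the $j$-th part of the test at its image in layer $i_j$. Add the edges of $H$ between different parts. These edges are called *new*, and the resulting copy of $H$ is a *connector*. The construction takes polynomial time.

**Claim A.** *If $\widehat G$ has a good colouring, then $G$ has a colouring with fewer than $\gamma\,v(G)$ faults.*

*Proof.* We first show that every test has a part whose image is entirely blue in fewer than $\varepsilon N$ layers. Otherwise, by Lemma 9(b), more than $n^2N$ of its connectors have all their parts blue. Each must contain a red new edge. These edges are distinct by Lemma 9(a), and they lie on at most $nN$ vertices. So the red graph has a subgraph of minimum degree at least $n$. This contains the forest $F$, a contradiction.

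The edge tests now show that each planted edge is blue in fewer than $\varepsilon N$ layers. In particular, some layer has all the added components of $F$ red. Since there is no red $F$, fewer than $n$ layers contain a red $T$.

The seals of an added cluster have at most $n^2$ planted edges. That cluster is therefore entirely blue in at least $N-n-n^2\varepsilon N\ge N/2$ layers. The cluster tests now show that each copy of $K$ in $G$ is blue in fewer than $\varepsilon N$ layers.

Average over the at least $N/2$ layers with no red $T$. In one of them, $G$ has fewer than $2\varepsilon C\,v(G)\le\gamma\,v(G)$ faults. ∎

**Claim B.** *If $G$ has a faultless colouring, then $\widehat G$ has a good colouring.*

*Proof.* Colour each layer faultlessly and colour all new edges blue. There is no red $T$. It suffices to show that no blue copy of $B$ contains a new edge, because then every blue $K$ would lie in one layer.

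Suppose a blue copy $B^*$ contains a new edge. For each of its new edges, choose a connector containing it. Since $B^*$ is connected and has at most $n$ vertices, any two of the corresponding tests are equal or have different numbers. Distinct chosen connectors thus have distinct tuples. By Lemma 9(a), the incidence graph $\Theta$ between the chosen connectors and the layers is a forest.

*First, each new edge of $B^*$ lies in the copy of $D$ in its chosen connector.* Suppose one lies in a block $B'\not\cong B$ of a connector $H'$. By the choice of $B$, we have $B^*\not\subseteq B'$. By 2-connectivity, $B^*$ has a path between distinct vertices of $B'$ that uses no edge of $B'$.

Consider a maximal subpath using no new edge of $H'$. Since $\Theta$ is a forest, its ends lie in the same part of $H'$. Replace each such subpath by a path within that part. All edges of parts belong to $D$, so we obtain a walk in $H'-E(B')$ between distinct vertices of the block $B'$. This is impossible.

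In particular, all chosen connectors come from edge tests, because the new edges of a cluster test lie outside $D$.

*Second, $B^*$ has no edge within a layer.* Otherwise take a cycle of $B^*$ through such an edge and a new edge. Since $\Theta$ is a forest, each excursion of the cycle from that layer leaves and returns through the same connector. The ends of the excursion are therefore joined by a planted edge.

Replace every excursion by this edge. We obtain a cycle of length at most $n$ in the layer through a planted edge. It does not degenerate to a doubled edge, because it contains both a blue edge and a red one. This contradicts the definition of a planted graph.

*Finally, the chosen connectors form a tree-like family.* To see this, root each component of $\Theta$ at a connector and work outwards. In any layer, the parts of the incident connectors are vertices and edges of the planted forest. Starting with the part of the parent connector, they can be listed so that each repeats an earlier edge or meets the union of the earlier parts in at most one vertex. A child connector meets previously listed connectors only in this layer.

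The copies of $D$ in these connectors are therefore tree-like too, and all shared edges correspond to $M$. By the first two steps, $B^*$ lies in their union and avoids all copies of $M$. Since $Q\subseteq B$, this contradicts Lemma 8. ∎

Claims A and B reduce the problem in Proposition 7 to the existence of a good colouring. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

For 2-connected $H$, condition (E) forces $H=K_3$. So Theorem 1 gives all the hardness claims. The case in which $F$ is a matching is Burr's [3]. It remains to give an algorithm when $H=K_3$ and all components of $F$ are $K_2$ or $P_3$.

Put $f=v(F)$. If $G$ has a good colouring, choose one whose red graph $R$ is edge-maximal. Let $L$ be the set of vertices of red degree at least $f$.

Any partial embedding of components of $F$ can be completed greedily if a separate unused vertex of $L$ is available as the centre of each remaining component. It follows that $|L|<f$. It also follows that adding a red edge at $L$ cannot create $F$, since the components meeting $L$ could be re-embedded without that edge. By maximality, all edges meeting $L$ are red.

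The graph $R-L$ has maximum degree below $f$ and has no $f$ disjoint copies of $P_3$. Hence the union $R_0$ of its components with at least two edges has bounded size. The remaining edges of $R-L$ form a matching. Let $M_0$ be this matching if it has fewer than $f$ edges, and any $f$ of its edges otherwise.

The algorithm tries all polynomially many vertex-disjoint choices of $L,R_0,M_0$ within these size bounds, requiring the vertices of $L$ to have degree at least $f$ in $G$. It colours $R_0$, $M_0$ and all edges meeting $L$ red, and discards the choice if this creates $F$. If $|M_0|<f$, it checks whether every triangle has a red edge.

If $|M_0|=f$, any matching on the remaining vertices can be added without creating a red $F$. Indeed, in a copy of $F$, the components meeting $L$ could be re-embedded greedily, after moving the other components outside $R_0$ into $M_0$.

We must therefore decide whether such a matching meets every triangle that has no red edge yet. As in [7], weight each available edge by the number of these triangles containing it. A matching has at most one edge in each triangle. So the required matching exists exactly when the maximum weight equals the number of these triangles. This can be decided in polynomial time [4]. ∎
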